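\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\model}{\textsc{Model}}

\title[Sublinear preferential attachment with communities]{Sublinear preferential attachment with communities: convergence for two, oscillation for many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study growing graphs in which each new vertex receives an independent type and chooses its neighbour according to the two types and to the degree raised to a power $\gamma\in[0,1]$. For two communities, Ben-Hamou, Broutin and Cazaux proved that the empirical distribution of degrees and types converges almost surely when $\gamma$ is small, and conjectured that it does so for every $\gamma$. We prove this conjecture for both of their attachment rules. We then allow any number of communities. Under the first rule, convergence still holds for every $\gamma$. Under the second it holds for $\gamma\le 1/2$, but it is false in general: for every $\gamma<1$ close enough to $1$, there are parameters for which the empirical distribution oscillates forever with positive probability. Convergence comes from a comparison principle for hazard rates, and oscillation from a stable periodic orbit of a delay equation.
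\end{abstract}

\section{Introduction}

\subsection{Setting and main results}

Fix a number $K\ge1$ of \emph{types}, or \emph{communities}, a probability vector $p=(p_a)_{a\le K}$ with positive entries, a stochastic $K\times K$ matrix $q$, and an exponent $\gamma\in[0,1]$. We index graphs by their number of vertices, and write $\sigma(u)$ for the type of a vertex $u$ and $\deg_n(u)$ for its degree in $G_n$.

\begin{definition}[\model\ 1]
Let $G_{n_0}$ be a connected graph on $n_0\ge2$ vertices in which every type occurs. To obtain $G_{n+1}$ from $G_n$, add one vertex and one edge as follows:
\begin{enumerate}
\item[(i)] the new vertex receives type $a$ with probability $p_a$, independently of the past;
\item[(ii)] it selects a type $b$ with probability $q_{ab}$, and then a neighbour $u$ of type $b$ with probability proportional to $\deg_n(u)^\gamma$.
\end{enumerate}
\end{definition}

In \model\ 2, step (ii) becomes:
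\begin{enumerate}
\item[(ii')] it selects a neighbour $u$ among all vertices of $G_n$, with probability proportional to $q_{a\sigma(u)}\deg_n(u)^\gamma$.
\end{enumerate}
For $K=2$, $q_{12}=q_A$ and $q_{21}=q_B$, these are the two models of Ben-Hamou, Broutin and Cazaux~\cite{BBC}. The proofs in~\cite{BBC} also require every type to have positive probability. Their one-community case is $K=1$.

Let $m_n(k,a)$ be the number of vertices of $G_n$ with degree $k$ and type $a$, and let
\[
x_n^a=\frac1n\sum_{k\ge1}k^\gamma m_n(k,a).
\]
Given the past, a vertex of degree $k$ and type $a$ receives the next edge with probability $k^\gamma\rho_a(x_n)/n$, where
\begin{equation}\label{eq:rho}
\rho_a(x)=\frac{\sum_i p_iq_{ia}}{x^a}\quad\text{in \model\ 1},\qquad
\rho_a(x)=\sum_i\frac{p_iq_{ia}}{\sum_b q_{ib}x^b}\quad\text{in \model\ 2}.
\end{equation}
For $r\ge0$, define
\[
\eta_r(k)=\prod_{i=1}^k\frac{ri^\gamma}{1+ri^\gamma},\qquad
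\mu_r(k)=\eta_r(k-1)-\eta_r(k),\qquad
\Phi(r)=\sum_{k\ge1}k^\gamma\mu_r(k),
\]
with $\eta_r(0)=1$. Then $\mu_r$ is a probability measure on $\N^*=\{1,2,\dots\}$ with tail $\eta_r$.

\begin{theorem}[Limiting degree distribution]\label{th:conv}
Consider any one of the following cases:
\begin{enumerate}
\item[(a)] \model\ $1$, with any $K$ and any $\gamma\in[0,1]$;
\item[(b)] \model\ $2$, with $K=2$ and any $\gamma\in[0,1]$;
\item[(c)] \model\ $2$, with any $K$ and any $\gamma\in[0,\frac12]$.
\end{enumerate}
For all $p$ and $q$, the system
\begin{equation}\label{eq:fixed}
x^a=p_a\Phi(\rho_a(x)),\qquad 1\le a\le K,
\end{equation}
has a unique solution $x_\star\in(0,\infty)^K$. Setting $\mu^\star(k,a)=p_a\,\mu_{\rho_a(x_\star)}(k)$, we have
\[
x_n\xrightarrow[n\to\infty]{\mathrm{a.s.}}x_\star
\qquad\text{and}\qquad
\Big\|\frac{m_n}{n}-\mu^\star\Big\|_{\mathrm{TV}}\xrightarrow[n\to\infty]{\mathrm{a.s.}}0 .
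\]
\end{theorem}

Cases (a) and (b) prove the conjecture stated in~\cite[Remark 2]{BBC}. One would next like to remove the restriction on $K$ in (b), especially since Jordan~\cite{Jordan} did so for $\gamma=1$. This is impossible.

\begin{theorem}[Non-convergence with many communities]\label{th:osc}
There exist an integer $K$ and $\gamma_1<1$ with the following property. For every $\gamma\in(\gamma_1,1)$, there are $p$ and $q$, both with positive entries, such that in \model\ $2$, from any initial graph,
\[
\P\big(m_n/n\text{ converges pointwise}\big)<1 .
\]
\end{theorem}

\begin{remark}
With an unrestricted number of communities, \model\ $2$ therefore always converges for $\gamma\le\frac12$ and for $\gamma=1$, but not just below $1$. Our $K$ and $\gamma_1$ are not explicit. We determine neither the least number of communities nor the exact set of exponents for which oscillation can occur.
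\end{remark}

\subsection{Related work}

With one community, the limiting degree distribution was obtained by Rudas, T\'oth and Valk\'o~\cite{RTV} through branching processes, and by Choi, Sethuraman and Venkataramani~\cite{CSV} through a fluid limit. With several communities, Jordan~\cite{Jordan} treated \model\ 2 for $\gamma=1$, when $x_n$ follows a closed finite-dimensional equation with a Lyapunov function. Bhamidi, Fan, Fraiman and Nobel~\cite{BFFN} studied uniform and affine attachment with communities. Antunes, Banerjee, Bhamidi and Pipiras~\cite{ABBP} define \model\ 2 for all $K$ and $\gamma\in[0,1]$. They obtain local limits for $\gamma\in\{0,1\}$ and leave the sublinear case open.

The closest work is~\cite{BBC}, which to our knowledge contains the only earlier result for $0<\gamma<1$. It proves convergence for $K=2$ and $\gamma<\gamma_0$, where $\gamma_0$ depends on the parameters and may be taken equal to $1/7$ in the symmetric case. For \model\ 2 the proof is given when $q_A=q_B$. We take from~\cite{BBC} the reduction to an infinite system of differential equations and the form of the limit. We replace its coupling argument, which is what confines it to small $\gamma$.

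Haslegrave and Jordan~\cite{HJ} found non-convergence in a different model, where the type of a new vertex is decided by a rock--paper--scissors game between its neighbours. In Theorem~\ref{th:osc} the types are independent, and the oscillation comes from the memory stored in large degrees.

We use the limit-set and attainability arguments of stochastic approximation~\cite{Benaim}, the hazard rate order~\cite{SS}, and the monotone likelihood ratio of birth processes~\cite{Karlin}. Section~\ref{sec:delay} borrows the classical energy proof of convergence of the Gauss--Seidel method. Its use of two resonant harmonics was suggested by resonant wave interactions~\cite{MR}. The facts needed from these theories are proved below.

\subsection{Proof strategy and outline of the paper}

\subsubsection{Convergence}
Section~\ref{sec:sa} shows that, in logarithmic time, the limit points of the process solve a deterministic equation on the whole real line. Section~\ref{sec:fixed} shows that this equation has at most one constant solution. In Section~\ref{sec:conv} we compare an arbitrary solution with the stationary profile associated with its lowest attachment rates. Concavity of $k^\gamma$ bounds the excess weight of a community by its excess number of edges, and the total number of edges is fixed. For two communities, this forces every excess to vanish.

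\subsubsection{Oscillation}
When $\gamma$ is close to $1$, the weight of a rare but attractive community is carried by vertices of nearly one logarithmic age. Such a community acts as a pure delay. In Section~\ref{sec:osc} we use this to make the graph follow a prescribed delay equation, and in Section~\ref{sec:delay} we construct such an equation with a stable periodic orbit. Section~\ref{sec:remaining} proves two auxiliary lemmas.

\section{Stochastic approximation}\label{sec:sa}

Let $f(0)=0$, $f(k)=k^\gamma$ for $k\ge1$, and $d_k=f(k+1)-f(k)$. Then $1=d_0\ge d_1\ge\dots\ge0$, and $d_k\to0$ if $\gamma<1$. Set
\[
\eta_n^a(k)=\frac1n\sum_{l>k}m_n(l,a)\quad(k\ge0),\qquad e_n^a=\sum_{k\ge1}\eta^a_n(k),
\]
so that $x_n^a=\sum_{k\ge0}d_k\eta_n^a(k)$ and $\sum_ae_n^a=1+O(1/n)$.

Let $(\cF_n)$ be the natural filtration. Each sequence $Z_n$ among $\eta_n^a(k)$ and $e_n^a$ satisfies $Z_{n+1}-Z_n=(I_{n+1}-Z_n)/(n+1)$ with $I_{n+1}\in\{0,1\}$. The conditional mean $\bar I_n=\E[I_{n+1}\mid\cF_n]$ equals
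\[
p_a,\qquad \rho_a(x_n)f(k)\big(\eta_n^a(k-1)-\eta_n^a(k)\big),\qquad \rho_a(x_n)x_n^a
\]
for $\eta^a_n(0)$, for $\eta_n^a(k)$ with $k\ge1$, and for $e_n^a$, respectively. Put $t_n=\sum_{i\le n}1/i$, and write $Z(t)=Z_n$ for $t\in[t_n,t_{n+1})$, and similarly for the other sequences. For $t\ge t_n$,
\begin{equation}\label{eq:sa}
Z(t)=Z(t_n)+\int_{t_n}^t(\bar I-Z)(s)\dd s+W_n(t).
\end{equation}
Up to $O(1/n)$, the remainder $W_n$ is a martingale with increments $(I_{i+1}-\bar I_i)/(i+1)$, $i\ge n$. The $L^2$ convergence theorem and Doob's inequality give
\begin{equation}\label{eq:noise}
\sup_{t\ge t_n}|W_n(t)|\xrightarrow[n\to\infty]{\mathrm{a.s.}}0,\qquad
\E\Big[\sup_{t\ge t_n}|W_n(t)|^2\,\Big|\,\cF_n\Big]\le \frac Cn .
\end{equation}

\begin{definition}
An \emph{entire solution} is a family of nonnegative functions $\eta^a(t,k)$, $t\in\R$, $k\ge0$, nonincreasing in $k$, such that $\eta^a(t,0)=p_a$ and, with $x^a=\sum_{k\ge0}d_k\eta^a(\cdot,k)$ and $e^a=\sum_{k\ge1}\eta^a(\cdot,k)$,
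\begin{gather}
\partial_t\eta^a(t,k)=\rho_a(x(t))f(k)\big(\eta^a(t,k-1)-\eta^a(t,k)\big)-\eta^a(t,k)\qquad(k\ge1),\label{eq:ode}\\
\partial_te^a=\rho_a(x)x^a-e^a,\qquad \sum_ae^a=1 .\label{eq:mass}
\end{gather}
\end{definition}

Along an entire solution we have $p_a\le x^a\le2$.

\begin{prop}\label{prop:limit}
Almost surely, every sequence $s_j\to\infty$ has a subsequence along which the shifted processes $\eta(s_j+\cdot)$ and $x(s_j+\cdot)$ converge to an entire solution and its vector $x$, coordinatewise and locally uniformly on $\R$.
\end{prop}

\begin{proof}
The integrands in~\eqref{eq:sa} are bounded. By~\eqref{eq:noise}, the Arzel\`a--Ascoli theorem and a diagonal extraction, we may assume that the shifts of $\eta^a(\cdot,k)$ and of $e^a(\cdot)$ converge. Call the limits $\eta^a(\cdot,k)$ and $\bar e^a$. Then $\eta^a(\cdot,0)=p_a$ and $\sum_a\bar e^a=1$.

If $\gamma<1$, the bound $\sum_{k>l}d_k\eta_n^a(k)\le d_le_n^a$ shows that the shifts of $x^a$ converge to $\sum_kd_k\eta^a(\cdot,k)$. If $\gamma=1$, they converge to $p_a+\bar e^a$. In both cases call the limit $x^a$. Passing to the limit in~\eqref{eq:sa} gives~\eqref{eq:ode} with this $x$, and $\partial_t\bar e^a=\rho_a(x)x^a-\bar e^a$.

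It remains to show that $z=\bar e^a-e^a$ vanishes, where $e^a=\sum_{k\ge1}\eta^a(\cdot,k)$. By Fatou's lemma, $0\le z\le1$. Summing the integral form of~\eqref{eq:ode} over $k$ gives $\partial_te^a=\rho_a(x)\sum_kd_k\eta^a(\cdot,k)-e^a$. For $\gamma<1$ this yields $\partial_tz=-z$. For $\gamma=1$ it yields $\partial_tz=(\rho_a-1)z$, while $\partial_tx^a=p_a+(\rho_a-1)x^a$; hence $\partial_t(z/x^a)=-(p_a/x^a)(z/x^a)$. In either case, boundedness as $t\to-\infty$ forces $z=0$.
\end{proof}

\section{Uniqueness of the fixed point}\label{sec:fixed}

The function $\Phi(r)=\sum_{k\ge0}d_k\eta_r(k)$ is nondecreasing. It is finite when $\gamma<1$, because $\eta_r$ then decays like a stretched exponential. The identity $\eta_r(k)=rf(k)\mu_r(k)$ gives $\sum_{k\ge1}\eta_r(k)=r\Phi(r)$. When $r>0$ and $\Phi(r)<\infty$, set
\[
c(r)=\frac{\sum_{k\ge1}d_k\eta_r(k)}{\sum_{k\ge1}\eta_r(k)}\in[0,1],
\]
and let $c(0)=0$. Then
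\begin{equation}\label{eq:c}
\Phi(r)=1+c(r)\,r\Phi(r).
\end{equation}

An entire solution that is constant in time has the form $\eta^a=p_a\eta_{\rho_a(x)}$, where $x$ solves~\eqref{eq:fixed}.

\begin{prop}\label{prop:unique}
In both models, for all $K$ and $\gamma$, the system~\eqref{eq:fixed} has at most one solution.
\end{prop}

\begin{proof}
Let $x$ and $\tilde x$ be two solutions. Since $\Phi$ is nondecreasing,
\[
\sum_a(x^a-\tilde x^a)\big(\rho_a(x)-\rho_a(\tilde x)\big)\ge0 .
\]
In \model\ 2 this sum equals $-\sum_ip_i(S_i-\tilde S_i)^2/(S_i\tilde S_i)$, where $S=qx$ and $\tilde S=q\tilde x$. Hence $S=\tilde S$, so $\rho(x)=\rho(\tilde x)$ and $x=\tilde x$. In \model\ 1, use the same identity with $S=x$ and with $\sum_jp_jq_{ji}$ in place of $p_i$.
\end{proof}

\section{Convergence}\label{sec:conv}

Throughout this section we fix an entire solution, write $\rho_a(t)=\rho_a(x(t))$, and show that the solution is constant. If the $a$-th column of $q$ is zero, then $\rho_a\equiv0$ and $\eta^a\equiv p_a\eta_0$. Otherwise $\rho_a$ is bounded away from $0$ and $\infty$.

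\subsection{A comparison principle}

\begin{lemma}\label{lem:comp}
Fix a type $a$ and $r\ge0$.
\begin{enumerate}
\item[(i)] If $\rho_a\le r$ on $\R$, then $\eta^a(t,k)\le p_a\eta_r(k)$ for all $t,k$.
\item[(ii)] If $\rho_a\ge r>0$ on $\R$, or if $\rho_a\equiv r=0$, then $\eta^a(t,k)\ge p_a\eta_r(k)$ for all $t,k$. Moreover $\Phi(r)<\infty$ and
\begin{equation}\label{eq:key}
0\le x^a(t)-p_a\Phi(r)\le c(r)\big(e^a(t)-p_ar\Phi(r)\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The case $r=0$ is immediate, so let $r>0$. For $k\ge1$ set
\[
h_k(t)=(1+rf(k))\,\eta^a(t,k)-rf(k)\,\eta^a(t,k-1).
\]
By~\eqref{eq:ode},
\[
\partial_th_1=p_a(\rho_a-r)-(1+\rho_a)h_1,\qquad
\partial_th_k=\rho_af(k)h_{k-1}-(1+\rho_af(k))h_k\quad(k\ge2).
\]
Each $h_k$ is bounded on $\R$. Integrating from $-\infty$ and arguing by induction, we find that all $h_k$ are nonpositive in case (i) and nonnegative in case (ii). Equivalently, the sequence
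\[
u_k=\frac{\eta^a(t,k)}{\eta_r(k)}-p_a,
\]
which starts at $u_0=0$, is nonincreasing in case (i) and nondecreasing in case (ii). This proves the bounds on $\eta^a$, and shows that $\Phi(r)<\infty$ in case (ii).

In case (ii), $(d_k)$ and $(u_k)$ are monotone in opposite directions. Chebyshev's sum inequality with the weights $\eta_r(k)$, $k\ge1$, gives
\[
\sum_{k\ge1}d_ku_k\eta_r(k)\le c(r)\sum_{k\ge1}u_k\eta_r(k),
\]
which is~\eqref{eq:key}.
\end{proof}

\subsection{Model 1}

Let $\pi_a=\sum_ip_iq_{ia}$. We may assume that $\pi_a>0$. Since $\rho_ax^a\equiv\pi_a$ and $e^a$ is bounded, \eqref{eq:mass} gives $e^a\equiv\pi_a$. Let $\bar x=\sup_tx^a(t)$ and $r=\pi_a/\bar x=\inf_t\rho_a(t)$. Taking the supremum in~\eqref{eq:key},
\[
0\le\bar x-p_a\Phi(r)\le r\,c(r)\big(\bar x-p_a\Phi(r)\big).
\]
By~\eqref{eq:c}, $rc(r)<1$. Thus $\bar x=p_a\Phi(r)$ and $e^a\equiv p_ar\Phi(r)$. Since $\eta^a\ge p_a\eta_r$ and the two sides have the same sum, $\eta^a\equiv p_a\eta_r$.

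\subsection{Model 2 with two communities}

Let $\bar S_i=\sup_t\sum_aq_{ia}x^a(t)$ and $r_a=\sum_ip_iq_{ia}/\bar S_i$, so that Lemma~\ref{lem:comp}(ii) applies with $r=r_a$. Set
\[
x_\circ^a=p_a\Phi(r_a),\qquad e_\circ^a=r_ax_\circ^a,\qquad
y_{ia}=\frac{p_iq_{ia}x_\circ^a}{\bar S_i},\qquad D_i=p_i-\sum_ay_{ia}.
\]
We have $D_i\ge0$ because $x_\circ\le x(t)$. Also $\sum_iy_{ia}=e_\circ^a$, so for every $t$,
\[
D:=\sum_iD_i=1-\sum_ae_\circ^a=\sum_a\big(e^a(t)-e^a_\circ\big),
\]
and the terms of the last sum are nonnegative. By~\eqref{eq:key},
\begin{equation}\label{eq:D}
D_i=\sup_t\frac{p_i}{\bar S_i}\sum_aq_{ia}\big(x^a(t)-x_\circ^a\big)\le D\max_a\vartheta_{ia},
\qquad\text{where }\vartheta_{ia}=\frac{c(r_a)y_{ia}}{x_\circ^a}.
\end{equation}
Equation~\eqref{eq:c} reads $x_\circ^a=p_a+c(r_a)e_\circ^a$. As $c(r_a)\le1$, it follows that
\[
\vartheta_{ia}\le\frac{y_{ia}}{p_a+e_\circ^a}\le\frac{y_{ia}}{p_a+y_{ia}}.
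\]

Suppose that $D>0$, and let $a(i)$ attain the maximum in~\eqref{eq:D}. Summing~\eqref{eq:D} over $i\in\{1,2\}$ gives $\vartheta_{1a(1)}+\vartheta_{2a(2)}\ge1$. If $a(1)=a(2)=a$, however, this sum is at most $e_\circ^a/(p_a+e_\circ^a)<1$. If $a(1)\ne a(2)$, use $y_{ia(i)}\le p_i-D_i$ and the fact that some $D_i$ is positive:
\[
\vartheta_{1a(1)}+\vartheta_{2a(2)}<\frac{p_1}{p_{a(1)}+p_1}+\frac{p_2}{p_{a(2)}+p_2}=1 .
\]
The last equality holds for both permutations: the sum is either $\frac12+\frac12$ or $p_1+p_2$. This contradiction shows that $D=0$. Hence $e^a\equiv e^a_\circ$, and $\eta^a\equiv p_a\eta_{r_a}$ as before.

\subsection{Model 2 with $\gamma\le1/2$}

For $k\ge1$ we have $d_k\le\gamma k^{\gamma-1}$ and $\sum_{i\le k}i^{-\gamma}\le k^{1-\gamma}/(1-\gamma)$. For $r>0$, therefore,
\[
r\Phi'(r)=\sum_{k\ge1}d_k\eta_r(k)\sum_{i\le k}\frac1{1+ri^\gamma}
\le\sum_{k\ge1}f(k)\mu_r(k)\,d_k\sum_{i\le k}i^{-\gamma}\le\frac{\gamma}{1-\gamma}\Phi(r).
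\]
The first inequality is strict when $\gamma>0$. So $\Phi(r)/r$ is strictly decreasing for $0\le\gamma\le\frac12$.

Let $\Lambda$ be the largest ratio $\sup\rho_a/\inf\rho_a$ among the types with $\rho_a\not\equiv0$, and suppose that $\Lambda>1$. Lemma~\ref{lem:comp} gives $p_a\Phi(\inf\rho_a)\le x^a\le p_a\Phi(\sup\rho_a)$. Hence $\Lambda':=\max_a(\sup x^a/\inf x^a)<\Lambda$. But each $\rho_a(x)$ is nonincreasing in every coordinate and homogeneous of degree $-1$, so $\Lambda\le\Lambda'$. This is a contradiction. Thus all rates are constant, and so is the solution by Lemma~\ref{lem:comp}.

\subsection{Proof of Theorem~\ref{th:conv}}

Entire solutions exist by Proposition~\ref{prop:limit}, and in each of the three cases they are constant. So~\eqref{eq:fixed} has a solution $x_\star$, which is unique by Proposition~\ref{prop:unique}. Proposition~\ref{prop:limit} now gives $x_n\to x_\star$ and $\eta_n^a(k)\to p_a\eta_{\rho_a(x_\star)}(k)$ almost surely. Hence $m_n/n\to\mu^\star$ pointwise, and in total variation by Scheff\'e's lemma.\qed

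\section{Non-convergence with many communities}\label{sec:osc}

From now on we work in \model\ 2 with $\gamma<1$.

\subsection{Three ingredients}

Let $(Y_s)_{s\ge0}$ be the pure birth process with $Y_0=1$ that jumps from $k$ to $k+1$ at rate $f(k)$, and let $\phi(s)=\E[f(Y_s)]$. For a bounded measurable function $r(\cdot)\ge0$, put
\[
\mathcal X[r](t)=\int_0^\infty\e^{-s}\phi\Big(\int_{t-s}^tr\Big)\dd s .
\]
This is at least $1$, is monotone in $r$, and equals $\Phi(r)$ when $r$ is constant. The first ingredient says that the graph can imitate a prescribed past and then follow this formula forever.

\begin{lemma}\label{lem:track}
Assume that $q$ has positive entries. Let $\hat\rho_a:(-\infty,0)\to[0,\bar r_a]$ be measurable functions with $\sum_ap_a\bar r_a\Phi(\bar r_a)\le\frac13$, and let $\delta>0$. Fix $n$ large enough, and set $\hat\rho_a(t)=\rho_a(x(t_n+t))$ for $t\ge0$. With positive probability,
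\[
\big|x^a(t_n+t)-p_a\mathcal X[\hat\rho_a](t)\big|\le\delta\qquad\text{for all $t\ge0$ and all $a$.}
\]
\end{lemma}

The second ingredient turns a community into a pure delay.

\begin{lemma}\label{lem:delay}
Fix $0<M<\bar M$ and $\Lambda>0$. Let $r=\bar M/(\bar M-M)$ and $\eps=(1-\gamma)\bar M$. As $\gamma\uparrow1$, uniformly over the $\Lambda$-Lipschitz functions $V:\R_+\to\R$ with $V(0)=0$,
\[
\frac1{\Phi(r)}\int_0^\infty\e^{-s}\phi\big(r(s+V(\eps s))\big)\dd s=\e^{V(M)}+o(1).
\]
\end{lemma}

Both lemmas are proved in Section~\ref{sec:remaining}. The third ingredient, proved in Section~\ref{sec:delay}, is a delay equation whose oscillations survive small errors. Write $\Delta_M\theta(T)=\theta(T)-\theta(T-M)$.

\begin{prop}\label{prop:dde}
There exist a functional
\begin{equation}\label{eq:G}
\mathcal G[\theta](T)=v-\sum_{b=1}^Bw_b\kappa_b\,\e^{\kappa_b\cdot\Delta_{M_b}\theta(T)},
\qquad v\in\R^5,\quad\kappa_b\in\R_+^5,\quad w_b,M_b>0,
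\end{equation}
constants $\Lambda>1>\delta_0>0$, and a $\Lambda$-Lipschitz function $\theta^{\mathrm{in}}:(-\infty,0]\to\R^5$, with the following property. Suppose that $\theta:(-\infty,T_1]\to\R^5$ is a $\Lambda$-Lipschitz extension of $\theta^{\mathrm{in}}$, and that $|\theta'-\mathcal G[\theta]|\le\delta_0$ almost everywhere on $[0,T_1]$. Then, for all $T\in[0,T_1]$,
\[
|\mathcal G[\theta](T)|\le\Lambda-1\qquad\text{and}\qquad|\theta(T)-2\theta(T-\pi)+\theta(T-2\pi)|\ge3 .
\]
\end{prop}

\subsection{Proof of Theorem~\ref{th:osc}}

Take the data of Proposition~\ref{prop:dde}. Fix $\bar M>\max_bM_b$, and $\beta>0$ with $\beta\|\kappa_b\|_1\le1$ for all $b$. Let $r_b=\bar M/(\bar M-M_b)$ and $\eps=(1-\gamma)\bar M$. All asymptotic notation refers to $\gamma\uparrow1$ and is uniform in time.

\emph{The parameters.} We use $K=B+7$ types: a \emph{hub} type for each index $b$, six further \emph{driver} types $j\in\{0,\dots,5\}$, and a \emph{reservoir} type $*$. Set
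\[
p_0=\eps^2,\qquad p_j=\eps^4\quad(1\le j\le5),\qquad p_b=\frac{\eps^5w_b}{\beta^2r_b\Phi(r_b)},
\]
and let $p_*=1-O(\eps^2)$ be the remaining mass. Rescaling a row of $q$ does not change \model\ 2, so we do not normalise the rows. For $1\le j\le5$, set
\[
q_{j*}=\frac{p_j}{p_*(\beta+\eps v_j)},\qquad q_{jb}=r_b\kappa_{b,j},\qquad
q_{0*}=\frac{p_0}{p_*},\qquad q_{0b}=r_b(1-\beta\|\kappa_b\|_1).
\]
In the rows of the hubs and of the reservoir, put a $1$ in the column of driver $0$. Let all other entries be $0$, and finally add some $\zeta>0$ to every entry.

Write $\lambda_i=p_i/\sum_aq_{ia}x^a$, so that $\rho_a=\sum_i\lambda_iq_{ia}$. On the region where $p_a/2\le x^a\le3$ for all $a$, the $\lambda_i$ are bounded by a constant depending only on $\eps$. We may therefore choose $\zeta$ so small that, on this region, its addition changes each $1/\lambda_i$, $\lambda_i$ and $\rho_a$ by at most $\eps^2$.

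\emph{The prescribed past.} For $t<0$, let
\[
\hat\rho_b(t)=r_b\big(1+\eps\,\kappa_b\cdot(\theta^{\mathrm{in}})'(\eps t)\big)
\]
for each hub $b$, and let $\hat\rho_a(t)=0$ for all other types. Lemma~\ref{lem:delay} with a linear $V$ gives $\Phi(r_b(1+C\eps))=O(\Phi(r_b))$. So the sum in Lemma~\ref{lem:track} is $O(\eps^5)$. Apply that lemma with $\delta=\eps^2\min_ap_a$, work on the event it provides, and move the origin of time to $t_n$. For $t\ge0$,
\[
x^a(t)=p_a\mathcal X[\hat\rho_a](t)\,(1+O(\eps^2)).
\]
In particular $x(t)$ lies in the region above, the upper bound coming from the average degree.

For the reservoir, $\rho_*\le\sum_{j=0}^5p_j/x^*+\eps^2=O(\eps^2)$. Since $\Phi(r)\le1/(1-r)$ for $r<1$ by~\eqref{eq:c}, we get
\begin{equation}\label{eq:res}
x^*(t)/p_*=1+O(\eps^2).
\end{equation}

\emph{The delay equation.} Extend $\theta^{\mathrm{in}}$ to a continuous, piecewise affine function $\theta$ on $\R_+$ whose right derivative is given by
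\[
\lambda_j(t)=\beta+\eps\,\theta_j'(\eps t),\qquad1\le j\le5 .
\]
We claim that, for all $t\geq 0$ and all hubs $b$,
\begin{equation}\label{eq:boot}
|\theta'(\eps t)|\le\Lambda,\qquad
\big|\hat\rho_b(t)/r_b-1-\eps\,\kappa_b\cdot\theta'(\eps t)\big|\le\eps^{3/2}.
\end{equation}
These bounds hold for $t<0$ by construction. For $t\ge0$ their left sides are right-continuous step functions. If the claim is false, there is thus a first time $t^\dagger\ge0$ at which it fails.

For $0\le t\le t^\dagger$, we have $\int_{t-s}^t\hat\rho_b=r_b(s+V(\eps s))$, where $V(S)-\kappa_b\cdot\Delta_S\theta(\eps t)$ is $\eps^{1/2}$-Lipschitz in $S$ and vanishes at $0$. Lemma~\ref{lem:delay} gives
\[
X_b(t):=\frac{x^b(t)}{p_b\Phi(r_b)}=\e^{\kappa_b\cdot\Delta_{M_b}\theta(\eps t)}+o(1)=O(1).
\]
Together with~\eqref{eq:res}, this yields $\lambda_0=1+O(\eps^2)$ and, for $1\le j\le5$,
\[
\frac1{\lambda_j}=\frac1{\beta+\eps v_j}+\frac{\eps}{\beta^2}\sum_bw_b\kappa_{b,j}X_b+O(\eps^2).
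\]
Inverting, we find $\theta'=\mathcal G[\theta]+o(1)$ on $[0,\eps t^\dagger]$, including at the right endpoint. For $\gamma$ close to $1$, Proposition~\ref{prop:dde} applies and gives $|\theta'(\eps t^\dagger)|\le\Lambda$. Moreover, at time $t^\dagger$,
\[
\frac{\hat\rho_b}{r_b}=\sum_{j=1}^5\kappa_{b,j}\lambda_j+(1-\beta\|\kappa_b\|_1)\lambda_0+O(\eps^2)=1+\eps\,\kappa_b\cdot\theta'+O(\eps^2).
\]
So~\eqref{eq:boot} holds at $t^\dagger$, a contradiction.

The claim follows, and the same computation gives $|\theta'-\mathcal G[\theta]|\le\delta_0$ on all of $\R_+$. By Proposition~\ref{prop:dde}, the second differences of $\theta$ do not tend to $0$. Hence $\theta'$ does not converge, and neither does $x_n$. Since $\gamma<1$, pointwise convergence of $m_n/n$ would imply convergence of $x_n$, by the tail bound in the proof of Proposition~\ref{prop:limit}. This proves the theorem.\qed

\section{A delay equation with a stable oscillation}\label{sec:delay}

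We first build an equation in $\C^2$, with coefficients of arbitrary sign and a continuum of delays. We then bring it to the form~\eqref{eq:G}.

Equip $\C^2$ with the real inner product $\kappa\cdot z=\operatorname{Re}(\bar\kappa_1z_1+\bar\kappa_2z_2)$. Let
\[
R_\alpha z=(\e^{i\alpha}z_1,\e^{2i\alpha}z_2),\qquad N_\star(T)=R_T(1,1).
\]
The \emph{window} of a function $N$ at time $T$ is the function $N(T+\cdot)$ on $[-2\pi,0]$. Let $\mathcal O$ be the set of windows of the functions $R_\varphi N_\star+z$, for $\varphi\in\R$ and $z\in\C^2$.

\begin{prop}\label{prop:orbit}
There exist a compactly supported finite positive measure $\nu$ on $\C^2\times(0,2\pi)$ and $\delta_1>0$ with the following property. If $N:(-\infty,T_1]\to\C^2$ is Lipschitz, equals $N_\star$ on $(-\infty,0]$, and satisfies
\begin{equation}\label{eq:N}
N'(T)=-\int\kappa\,\e^{\kappa\cdot\Delta_MN(T)}\,\nu(\mathrm d\kappa,\mathrm dM)
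\end{equation}
up to an error of at most $\delta_1$ almost everywhere on $[0,T_1]$, then all its windows are within uniform distance $1/20$ of $\mathcal O$.
\end{prop}

The right side of~\eqref{eq:N} will have two parts. A stiff part resists every deformation of $N_\star$ other than translations and time shifts. A bounded part makes $N_\star$ an exact solution.

\subsection{Construction of the equation}

For $\omega\in\C^2$, put $P_\omega(s)=\operatorname{Re}(\omega_1\e^{is}+\omega_2\e^{2is})$. Let
\[
\Omega=\big\{(2,0),\ (1,\tfrac12),\ (2+i,-\tfrac i2)\big\}.
\]
These three vectors are linearly independent over $\R$. The corresponding polynomials are
\[
2\cos s,\qquad\cos s+\tfrac12\cos2s,\qquad2-(1-\cos s)(2+\sin s),
\]
and each has its unique maximum modulo $2\pi$ at $s=0$. For $\omega\in\Omega$ and $M\in(0,2\pi)\setminus\{\pi\}$, define $\kappa(\omega,M)\in\C^2$ by
\[
\overline{\kappa_k(\omega,M)}=\frac{\omega_k}{1-\e^{-ikM}},\qquad k=1,2 .
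\]
Direct computation gives
\begin{equation}\label{eq:kappa}
R_\alpha\kappa(\omega,M)\cdot\Delta_MN_\star(T)=P_\omega(T-\alpha),\qquad
R_{-M}\kappa(\omega,2\pi-M)=-\kappa(\omega,M).
\end{equation}

\begin{lemma}\label{lem:span}
Finitely many of the vectors $\kappa(\omega,M)$ have $0$ in the interior of their convex hull.
\end{lemma}

\begin{proof}
It suffices to show that $z=0$ whenever $\kappa(\omega,M)\cdot z\ge0$ for all $\omega$ and $M$. As $M\to\pi$ from either side, $1-\e^{-2iM}\sim2i(M-\pi)$, while $\kappa_1$ stays bounded. Hence $\operatorname{Im}(\omega_2z_2)=0$ for $\omega_2=\frac12$ and $\omega_2=-\frac i2$, and so $z_2=0$. Letting $M\to0$ and $M\to2\pi$ then gives $\operatorname{Im}(\omega_1z_1)=0$ for $\omega_1=2$ and $\omega_1=2+i$, and so $z_1=0$.
\end{proof}

For $L>0$, with $\kappa=\kappa(\omega,M)$ and $Z=\int_0^{2\pi}\e^{LP_\omega(s)}\dd s$, set
\[
F_{\omega,M,L}[N](T)=\frac1Z\int_0^{2\pi}R_\alpha\kappa\;\exp\big(L\,R_\alpha\kappa\cdot\Delta_MN(T)\big)\dd\alpha .
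\]
By~\eqref{eq:kappa}, $F_{\omega,M,L}[N_\star](T)=R_T\kappa^L(\omega,M)$, where $\kappa^L$ is the average of $R_{-s}\kappa$ under the density $\e^{LP_\omega(s)}/Z$. Thus $|\kappa^L|\le|\kappa|$, and $\kappa^L\to\kappa$ as $L\to\infty$.

By Lemma~\ref{lem:span}, we can fix $L_0$ and finitely many pairs $(\omega^l,M^l)$ such that $0$ is interior to the convex hull of the vectors $\kappa^{L_0}(\omega^l,M^l)$. Every $z\in\C^2$ is then a combination of these vectors with coefficients in $[0,C|z|]$. Let $J=[\frac\pi4,\frac{3\pi}4]\cup[\frac{5\pi}4,\frac{7\pi}4]$, and consider the equation
\begin{equation}\label{eq:NL}
N'=-\sum_{\omega\in\Omega}\int_JF_{\omega,M,L}[N]\dd M-\sum_l\alpha_l\,F_{\omega^l,M^l,L_0}[N].
\end{equation}
We choose coefficients $\alpha_l\ge0$, bounded uniformly in $L$, so that $N_\star$ satisfies~\eqref{eq:NL} at time $0$. By rotation, $N_\star$ then satisfies it at all times. Equation~\eqref{eq:NL} has the form~\eqref{eq:N}, and is invariant under $N\mapsto R_\varphi N+z$.

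\subsection{The limiting linear equation}

Define a positive semidefinite kernel $H$, $2\pi$-periodic in each variable, by
\[
H(T,T-M)=\mathbf 1_J(M)\sum_{\omega\in\Omega}R_T\kappa(\omega,M)\otimes R_T\kappa(\omega,M),\qquad0\le M<2\pi .
\]
The second identity in~\eqref{eq:kappa} shows that $H(T,s)=H(s,T)$. For $M\in J$, the matrix $H(T,T-M)$ has rank $3$. Since $P_\omega'(0)=0$, the first identity in~\eqref{eq:kappa} shows that its null space is spanned by $\Delta_MN_\star'(T)$.

No three distinct points of the curve $N_\star'$ are collinear, because its first coordinate runs along a circle. Consequently $A(T)=\int_{T-2\pi}^TH(T,s)\dd s$ is positive definite, uniformly in $T$. Consider the equation
\begin{equation}\label{eq:volterra}
u(T)=A(T)^{-1}\int_{T-2\pi}^TH(T,s)u(s)\dd s,\qquad T>0 .
\end{equation}
Its right side involves only times $s\le T-\pi/4$, so it can be solved step by step from an initial window. It is satisfied by every element of
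\[
\mathcal N=\{z+\varphi N_\star':z\in\C^2,\ \varphi\in\R\}.
\]

\begin{lemma}\label{lem:GS}
There is $T_0\in2\pi\N^*$, with $T_0\ge4\pi$, such that every solution of~\eqref{eq:volterra} with $|u|\le1$ on $[-2\pi,0]$ is within uniform distance $1/8$ of $\mathcal N$ on $[T_0-2\pi,T_0]$.
\end{lemma}

\begin{proof}
On $L^2(\R/2\pi\mathbb Z;\C^2)$, let $\mathcal Lu(s)=\int H(s,s')(u(s)-u(s'))\dd s'$. This operator is self-adjoint, and
\[
\langle u,\mathcal Lu\rangle=\frac12\iint(u(s)-u(s'))\cdot H(s,s')(u(s)-u(s'))\dd s\dd s'\ge0 .
\]
It is the sum of multiplication by $A$ and a compact operator, so it has a spectral gap above its kernel.

We check that this kernel is $\mathcal N$. An element $u$ of the kernel satisfies $u=A^{-1}\int Hu$, so it is continuous. It also satisfies $\Delta_Mu(s)=\varphi(s,M)\Delta_MN_\star'(s)$ for all $s$ and all $M\in J$, with scalars $\varphi(s,M)$. When $M$, $M'$ and $M+M'$ lie in $[\frac\pi4,\frac{3\pi}4]$, non-collinearity gives
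\[
\varphi(s,M)=\varphi(s-M,M')=\varphi(s,M+M').
\]
Let $M\in[\frac\pi4,\frac\pi2]$. Taking $M'=\frac{3\pi}4-M$ shows that $\varphi(s,M)=\varphi(s)$ does not depend on $M$. Taking $M'=\frac\pi4$ gives $\varphi(s)=\varphi(s-M)$, so $\varphi$ is constant. Then $u-\varphi N_\star'$ has every period in $[\frac\pi4,\frac\pi2]$, and is constant.

Now let $u$ solve~\eqref{eq:volterra}. Let $u_T$ be the periodic extension of its restriction to $[T-2\pi,T)$, and let $\mathcal E(T)=\langle u_T,\mathcal Lu_T\rangle$. Then $\mathcal E'(T)=Q_T(u(T))-Q_T(u(T-2\pi))$, where
\[
Q_T(z)=\int_{T-2\pi}^T(z-u(s))\cdot H(T,s)(z-u(s))\dd s .
\]
Equation~\eqref{eq:volterra} says that $u(T)$ minimises $Q_T$. With $g=\Delta_{2\pi}u$, we get $\mathcal E'(T)=-g(T)\cdot A(T)g(T)$. The same equation gives, for $s\in(T,T+2\pi)$,
\[
\mathcal Lu_T(s)=-A(s)g(s)+\int_T^sH(s,s')g(s')\dd s' .
\]
By the spectral gap,
\[
\mathcal E(T)\le C\|\mathcal Lu_T\|_2^2\le C'\int_T^{T+2\pi}|g|^2\le C''\big(\mathcal E(T)-\mathcal E(T+2\pi)\big).
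\]
So $\mathcal E$ decays exponentially, and so does the $L^2$ distance from $u_T$ to $\mathcal N$. Finally, \eqref{eq:volterra} bounds the uniform norm of a solution on one window by a constant times its $L^2$ norm on the preceding window. Applying this to the difference between $u$ and an element of $\mathcal N$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:orbit}}

Linearise~\eqref{eq:NL} around $N_\star$. The derivative of $F_{\omega,M,L}$ sends $u$ to $L$ times a matrix applied to $\Delta_Mu(T)$. This matrix is the average of $R_{T-s}\kappa\otimes R_{T-s}\kappa$ under the density $\e^{LP_\omega(s)}/Z$, and it converges to $R_T\kappa\otimes R_T\kappa$ uniformly in $T$ and $M\in J$. The terms indexed by $l$ have derivatives bounded uniformly in $L$.

Write $\mathcal Ku$ for the right side of~\eqref{eq:volterra}, and $\bar u(T)=\sup_{[-2\pi,T]}|u|$. As $L\to\infty$, the linearised equation takes the form
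\[
L^{-1}u'(T)=-A(T)\big(u(T)-\mathcal Ku(T)\big)+o(1)\,\bar u(T).
\]
The kernel $H$ is smooth on $\{T-s\in J\}$, so $|(\mathcal Ku)'|\le C\bar u$. For initial windows bounded by $1$, it follows that
\[
|u(T)-\mathcal Ku(T)|\le C\e^{-c_0LT}+o(1)\,\bar u(T)
\]
for some $c_0>0$. Since $|\mathcal Ku(T)|\le C\bar u(T-\pi/4)$, induction over intervals of length $\pi/4$ bounds $\bar u(T_0)$ uniformly in $L$. Thus $u-\mathcal Ku$ tends to $0$ in $L^1[0,T_0]$, and uniformly on $[1,T_0]$. The same induction shows that $u$ converges, uniformly on $[1,T_0]$, to the solution of~\eqref{eq:volterra} with the same initial window. All these estimates are uniform in the initial window.

By Lemma~\ref{lem:GS}, we can now fix $L$ so that the linearised flow over time $T_0$ maps the unit ball of windows into the $1/4$-neighbourhood of $\mathcal N$. This fixes $\nu$.

Let $\ell>0$ be small and $\delta_1=\ell^2$. Suppose that $N$ solves~\eqref{eq:NL} up to an error $\delta_1$, starting from a window within $\ell$ of $\mathcal O$. By symmetry, we may assume that this window is within $\ell$ of $N_\star$. Let $u$ solve the linearised equation with initial window $N-N_\star$. Gronwall's lemma gives
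\[
|N-N_\star|\le C\ell,\qquad|N-N_\star-u|\le C\ell^2\qquad\text{up to time }T_0 .
\]
At time $T_0$, the window of $N$ is therefore within $\ell/4+C\ell^2$ of $N_\star+\varphi N_\star'+z$, for some $z$ and some $\varphi=O(\ell)$. Since $N_\star+\varphi N_\star'=R_\varphi N_\star+O(\ell^2)$, it is again within $\ell$ of $\mathcal O$ when $\ell$ is small. Choose $\ell$ so that also $C\ell\le1/20$, and iterate.\qed

\subsection{Proof of Proposition~\ref{prop:dde}}

To make the coefficients nonnegative, we add one strongly damped coordinate. Identify $\R^5$ isometrically with $\R\times\C^2$, in such a way that $(1,0)$ corresponds to $(1,1,1,1,1)/\sqrt5$. Fix $\varkappa>0$ so large that $(\varkappa,\kappa)\in\R_+^5$ for every $\kappa$ in the support of $\nu$. For $\theta=(h,N)$ and $\Gamma>0$, set
\[
\tilde{\mathcal G}[\theta]=-\int(\varkappa,\kappa)\,\e^{\varkappa\Delta_Mh+\kappa\cdot\Delta_MN}\,\nu(\mathrm d\kappa,\mathrm dM)-(\Gamma y,0),
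\qquad y=\int_0^\infty\e^{-M}\Delta_Mh\dd M .
\]
Let $\theta^{\mathrm{in}}=(0,N_\star)$ and $\delta_0=\min(\delta_1,1)/4$. Suppose that a Lipschitz extension $\theta$ of $\theta^{\mathrm{in}}$ satisfies $|\theta'-\tilde{\mathcal G}[\theta]|\le2\delta_0$ almost everywhere on $[0,T_1]$.

As long as
\begin{equation}\label{eq:apriori}
|\Delta_MN|\le3\quad\text{and}\quad|\Delta_Mh|\le1\qquad\text{for all }M\le2\pi,
\end{equation}
the integral against $\nu$ is bounded by a constant $C_1$ that does not depend on $\Gamma$. We have $y(0)=0$ and $(h-y)'=y$, so $|y'+(\Gamma+1)y|\le C_1+1$. This gives
\[
|y|\le\frac{C_1+1}\Gamma,\qquad|\Delta_Mh|\le(2+2\pi)\frac{C_1+1}\Gamma\quad(M\le2\pi).
\]
Fix $\Gamma$ so large that the second bound is less than $1$ and that $N$ solves~\eqref{eq:N} up to an error $\delta_1$. Proposition~\ref{prop:orbit} then gives $|\Delta_MN|\le2\sqrt2+\frac1{10}<3$. Both inequalities in~\eqref{eq:apriori} are strict, so by continuity they persist up to time $T_1$.

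It follows that $|\tilde{\mathcal G}[\theta]|\le2C_1+1$ on $[0,T_1]$. Moreover, $N_\star(T)-2N_\star(T-\pi)+N_\star(T-2\pi)$ has norm $4$, so the corresponding difference for $\theta$ has norm at least $4-\frac4{20}>3$.

Set $\Lambda=2C_1+3$. It remains to find $\mathcal G$ of the form~\eqref{eq:G} with $|\mathcal G-\tilde{\mathcal G}|\le\delta_0$ on all $\Lambda$-Lipschitz histories. On this class the integrands are equicontinuous in $(\kappa,M)$ on compact sets, and $|\Delta_Mh|\le\Lambda M$. We may therefore truncate the integral defining $y$ and replace both integrals by finite sums with positive weights. Finally, replace each term $\Delta_Mh$ in the sum for $y$ by $(\e^{\tau\Delta_Mh}-1)/\tau$, with $\tau>0$ small. This produces terms with $\kappa_b=(\tau,0)\in\R_+^5$, together with a constant vector $v$.\qed

\section{Remaining proofs}\label{sec:remaining}

\subsection{Proof of Lemma~\ref{lem:track}}

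Define
\[
\hat\eta^a(t,k)=p_a\int_0^\infty\e^{-s}\,\P\Big(Y_{\int_{t-s}^t\hat\rho_a}>k\Big)\dd s,
\]
where $Y$ is independent of the graph and the probability refers to $Y$ only. By the forward equation, $\hat\eta^a$ solves the linear system~\eqref{eq:ode} with rates $\hat\rho_a$. Also $\sum_kd_k\hat\eta^a(t,k)=p_a\mathcal X[\hat\rho_a](t)$. By monotonicity in the rates, $\sum_a\sum_{k\ge1}\hat\eta^a(0,k)\le\frac13$.

Fix $k_0$ and $0<\delta'<\min_ap_a/4$. For large $n$, with positive probability,
\begin{equation}\label{eq:reach}
|\eta_n^a(k)-\hat\eta^a(0,k)|\le\delta'\qquad\text{for all $a$ and all $k\le k_0$}.
\end{equation}
To see this, assign types and target degrees to the $n-n_0$ new vertices in the proportions prescribed by $\hat\eta(0,\cdot)$, with degrees truncated at $k_0+1$. The target degrees exceed $1$ by at most $n/3+O(1)$ in total. First attach all vertices of target degree at least $2$ to a fixed initial vertex. At least $2n/3-O(1)$ vertices remain. Use them as leaves to reach the target degrees, and attach the surplus to the fixed vertex. Since $q$ is positive, this history has positive probability.

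By~\eqref{eq:noise}, for large $n$, with conditional probability at least $\frac12$ given $\cF_n$, the remainders $W_n$ of the coordinates in~\eqref{eq:reach} stay below $\delta'$ forever. Work on the intersection of these two events. Let $z_k(t)=\eta^a(t_n+t,k)-\hat\eta^a(t,k)$ and $z_{-1}=0$. By~\eqref{eq:sa},
\[
\partial_t(z_k-W_n)=-(1+\hat\rho_af(k))\,z_k+\hat\rho_af(k)\,z_{k-1}.
\]
Therefore $\sup|z_k|\le2\delta'+\sup|z_{k-1}|$, and $\sup|z_k|\le2(k+1)\delta'$ for $k\le k_0$.

In particular $x^a\ge p_a/2$, so $\hat\rho_a\le1/x^a\le2/p_a$ at positive times. Hence $\sum_{k\ge1}\hat\eta^a(t,k)$ is bounded independently of $k_0$ and $\delta'$, as is $e^a$. Thus
\[
\big|x^a(t_n+t)-p_a\mathcal X[\hat\rho_a](t)\big|\le2(k_0+1)^2\delta'+Cd_{k_0}.
\]
Choose $k_0$ large and then $\delta'$ small.\qed

\subsection{Proof of Lemma~\ref{lem:delay}}

We first show that $\phi$ is log-concave. Let $P_k(s)=\P(Y_s=k)$. The function $f(k)P_k$ is a convolution of exponential densities, so $P_k$ is log-concave. It follows that
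\[
\frac{P_{k+1}(s)}{P_k(s)}=f(k)\int_0^s\frac{P_k(s-s')}{P_k(s)}\,\e^{-f(k+1)s'}\dd s'
\]
is nondecreasing in $s$. The law of $Y_s$ biased by $f$ is thus stochastically increasing in $s$. Since $(d_k)$ is nonincreasing, the function
\[
\psi(s)=\frac{\phi'(s)}{\phi(s)}=\frac{\E[f(Y_s)\,d_{Y_s}]}{\E[f(Y_s)]}\in[0,1]
\]
is nonincreasing.

Next, set $g_\gamma(u)=(1-\gamma)\log\phi(u/(1-\gamma))$. Jensen's inequality gives $\partial_s\E[Y_s]\le\E[Y_s]^\gamma$. Since $\phi(s)\le\E[Y_s]$, we obtain $g_\gamma(u)\le\log(1+u)$. Conversely, let $0<u'<u$ and $k=\lceil(1+u')^{1/(1-\gamma)}\rceil$. The time at which $Y$ reaches $k$ has mean
\[
\sum_{i<k}i^{-\gamma}\le1+\frac{u'}{1-\gamma}.
\]
By Markov's inequality, $\P(Y_{u/(1-\gamma)}\ge k)$ stays bounded away from $0$ as $\gamma\uparrow1$. Hence $g_\gamma(u)\to\log(1+u)$. By concavity,
\begin{equation}\label{eq:psi}
\psi\Big(\frac u{1-\gamma}\Big)=g_\gamma'(u)\longrightarrow\frac1{1+u}\qquad\text{locally uniformly in }u>0 .
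\end{equation}

Let $s$ have density $\e^{-s}\phi(rs)/\Phi(r)$, and put $S=\eps s$. The density of $S$ is proportional to
\[
\exp\Big(\frac{g_\gamma(rS/\bar M)-S/\bar M}{1-\gamma}\Big).
\]
The numerator in the exponent is bounded above by $\log(1+rS/\bar M)-S/\bar M$, and converges to it locally uniformly. This limit is strictly concave, has its maximum at $S=M$, and decreases linearly at infinity. By Laplace's method, for every $\tau>0$,
\[
\E\big[\e^{r\Lambda S}\,\mathbf 1_{\{|S-M|>\tau\}}\big]\longrightarrow0 .
\]

The quantity in the lemma is the expectation of
\[
\frac{\phi(rs+rV(S))}{\phi(rs)}=\exp\int_{rs}^{rs+rV(S)}\psi ,
\]
and this ratio is at most $\e^{r\Lambda S}$. On $\{|S-M|\le\tau\}$, the identity $1+rM/\bar M=r$ and~\eqref{eq:psi} give $\psi=1/r+O(\tau)+o(1)$ throughout the interval of integration. There the ratio equals $\e^{V(M)}+O(\tau)+o(1)$, uniformly in $V$. Letting $\gamma\uparrow1$ and then $\tau\downarrow0$ completes the proof.\qed

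\end{document}
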